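\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand\CC{\mathscr C}
\newcommand\DD{\mathscr D}
\newcommand\LL{\mathscr L}
\newcommand\MM{\mathcal M}
\newcommand\UU{\mathcal U}
\newcommand\hC{\widehat{\mathbb C}}

\begin{document}
\title{Expanding maps from maximal obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  Bartholdi and Dudko proved that, quotients of torus endomorphisms
  aside, a non-invertible Thurston map is isotopic to an expanding map
  exactly when it has no Levy cycle. Moreover, the expanded metric can
  be taken of pinched negative curvature.

  We give a simpler proof of their complete statement. We cut the
  sphere along an arbitrary maximal obstruction, and therefore need
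  Thurston's theorem but none of the theory of canonical
  obstructions. The metric and the map are then given by explicit
  formulas.
\end{abstract}
\maketitle

\section{Introduction}
Let $f\colon(S^2,A)\to(S^2,A)$ be a \emph{Thurston map}: an
orientation-preserving branched covering, with a finite set $A$ that
contains $f(A)$ and all critical values. Two such maps are
\emph{combinatorially equivalent} if a path of Thurston maps joins
them. Rational Thurston maps expand an orbifold metric, but expansion
also occurs in many classes that contain no rational map. Bartholdi
and Dudko~\cite{BD} determined these classes, and our aim is to reprove
their criterion with fewer tools.

Write $A^\infty$ for the union of the cycles of $f$ that contain a
critical point. Call $a\in A^\infty$ a \emph{B\"ottcher point} if the
first return map is conjugate near $a$ to some $z\mapsto z^d$. A
non-invertible map $f$ is \emph{B\"ottcher metrically expanding} if all
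points of $A^\infty$ are B\"ottcher points and the surface
$S^2\setminus A^\infty$ has a length metric, with $A^\infty$ at
infinite distance, in which every lift of a non-constant rectifiable
path is strictly shorter than that path.

A non-invertible map $f$ is \emph{topologically expanding} if there are
a forward-invariant set $A'\subseteq A^\infty$ of B\"ottcher points and
a compact set $\MM\supseteq f^{-1}(\MM)$ with two properties. First,
$S^2\setminus\MM$ consists of one open disc around each point of $A'$,
and is attracted to $A'$. Second, $\MM$ has a finite open cover
$(\UU_i)$ such that the diameters of the components of $f^{-n}(\UU_i)$
tend uniformly to $0$.

A \emph{Levy cycle} is a cyclic sequence of essential curves, each
isotopic to a degree-one preimage of the next. The biset $B(f)$ and
its contraction are recalled in~\S\ref{s:bisets}.

\begin{mainthm}[Bartholdi--Dudko~{\cite[Theorem~A]{BD}}]\label{thm:main}
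  For a Thurston map $f\colon(S^2,A)\to(S^2,A)$ that is not doubly
  covered by a torus endomorphism, these conditions are equivalent:
  \begin{enumerate}
  \item the combinatorial class of $f$ contains a B\"ottcher metrically
    expanding map;
  \item the combinatorial class of $f$ contains a topologically
    expanding map;
  \item the biset $B(f)$ is orbisphere contracting;
  \item $f$ has degree at least $2$ and no Levy cycle.
  \end{enumerate}
  When they hold, the metric in~\textup{(1)} can be chosen Riemannian,
  of pinched negative curvature.
\end{mainthm}

As in~\cite{BD}, Riemannian metrics may have cone points in
$A\setminus A^\infty$. Homeomorphisms with $\#A\le3$ are excluded
throughout: their orbisphere groups can be finite, and~(3) is then
vacuous.

\subsection{Earlier work}
For $A^\infty=\emptyset$, the equivalence of (2) and (3) is due to
Ha\"\i ssinsky and Pilgrim~\cite{HP}. The hard implication is
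$(4)\Rightarrow(1)$. The plan of its proof in~\cite{BD} is to cut the
sphere along a multicurve, make the pieces rational, and reconnect them
by long thin tubes. We keep this plan, and we also take
from~\cite{BD} the choice of widths in Lemma~\ref{lem:widths}.

Bian Yao Kai and Shen Yang Tan~\cite{BT} have recently rebuilt this
model, in order to compute conformal dimensions, for maps that are
already expanding and have no periodic critical points. Like
Bartholdi and Dudko, they start from the canonical obstruction. They
use B\"ottcher coordinates at the nodes, flat tubes whose moduli satisfy
the obstruction inequality, and a correction by twists. We use these
three devices as well, and borrow their term ``principal sphere''.

Decompositions along multicurves are due to Pilgrim~\cite{P2}, and
obstructions of a map are compared with those of its pieces
in~\cite{CT,S2,W}. The supports of our obstructions are the ``simple
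obstructions'' of~\cite{S2}. The regularized maximum is a standard
tool of potential theory~\cite[Chapter~I, \S5]{De}.

\subsection{What is simplified}
The main change is the choice of multicurve. The proof in~\cite{BD}
rests on Pilgrim's theorem on canonical obstructions~\cite{P1} and on
Selinger's solution~\cite{S1} of Pilgrim's conjecture, which uses the
pullback map on augmented Teichm\"uller space. We use neither. We take
any obstruction with as many curves as possible. Its pieces are
unobstructed, because otherwise it could be enlarged, so Thurston's
theorem applies to them directly. The weights of the obstruction serve
as the moduli of the tubes, so no classification of cycles of curves is
needed.

The second change is in the metric, which is the single
formula~\eqref{eq:mu}, a smoothed maximum of a hyperbolic and a flat
metric. The rational pieces expand it as they are. This replaces the
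adjustment of the dynamics along horocycles, the interpolation by
hyperboloids, and the averaging over iterates in~\cite[\S4.4]{BD}. The
expansion is uniform, and one conformal factor at the end gives
pinched negative curvature.

Thurston's theorem, which also underlies~\cite{BD}, is our only deep
input. Beyond it we use B\"ottcher's theorem, uniformization and the
Schwarz lemma for orbifolds (see~\cite{Mi}), and elementary facts about
mapping classes and bisets.

\subsection{Notation}
Curves are simple closed curves in $S^2\setminus A$, and isotopies are
rel $A$. A curve is \emph{essential} if each side contains at least two
points of $A$. A \emph{multicurve} is a set of disjoint, pairwise
non-isotopic essential curves. A map is \emph{Levy-free} if it
satisfies~(4). It is \emph{non-torus} if it is not doubly covered by a
torus endomorphism, that is, if its orbifold is not of type
$(2,2,2,2)$. Maps of that type have no periodic critical point.

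Metrics are written as length elements, and are compared on tangent
vectors away from finitely many singular points. For a smooth
complex-valued function $\zeta$, we write $|d\zeta|$ for the pull-back
of the Euclidean length element.

\section{Multicurves and maximal obstructions}\label{s:multi}

\subsection{Obstructions}
A \emph{weighted multicurve} is a formal sum $m=\sum m_\gamma\gamma$
with positive coefficients over a multicurve, its \emph{support}. For a
component $\delta$ of $f^{-1}(\gamma)$, let $d_\delta$ be the degree of
$f\colon\delta\to\gamma$. Thurston's linear operator is
\[L\gamma=\sum_{\delta\subseteq f^{-1}(\gamma)\text{ essential}}\frac1{d_\delta}\,\delta,\]
with isotopic curves identified. It is monotone, and takes weighted
multicurves to weighted multicurves. We call $m$ an
\emph{obstruction} if $Lm\ge m$ coefficientwise; in particular $0$ is
one.

\begin{thm}[Thurston~\cite{DH}; with marked points, \cite{BCT}]\label{thm:thurston}
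  Let $f\colon(S^2,A)\to(S^2,A)$ be a non-invertible non-torus Thurston
  map whose only obstruction is $0$. Then $S^2$ has a complex structure
  that is isotopic rel $A$ to its own pull-back under $f$.
\end{thm}
The hypothesis is usually stated as: the matrix of $L$ on every
multicurve has spectral radius less than $1$. This follows from ours
by the Perron--Frobenius theorem.

For the rest of this section, $f$ is Levy-free and non-torus, and
$\#A\ge3$. A multicurve has at most $\#A-3$ curves, so we may
\emph{fix an obstruction $m$ whose support $\CC$ has maximal
  cardinality}. Possibly $\CC=\emptyset$.

Now $Lm$ is again an obstruction, and its support contains $\CC$, hence
equals $\CC$. So the essential curves in $\DD:=f^{-1}(\CC)$ represent
exactly the isotopy classes in $\CC$. After precomposing $f$ with a
homeomorphism isotopic to the identity, we have $\CC\subseteq\DD$.

\subsection{Small spheres}
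Cut $S^2$ along $\CC$ and shrink every boundary circle to a point,
called a \emph{node}. The result is a disjoint union $X$ of \emph{small
  spheres}, in which each curve of $\CC$ has left two nodes. The
\emph{special points} of $X$ are the nodes and the points of $A$; each
small sphere has at least three. The same operation along $\DD$ gives a
union of spheres $Y$. The map $f$ induces a branched covering
$f\colon Y\to X$, of local degree $d_\delta$ at the nodes of $\delta$.

A curve $\delta\in\DD\setminus\CC$ is inessential or isotopic to a
curve of $\CC$. In its small sphere it therefore bounds a unique disc
$D_\delta$ with at most one special point. This disc contains a node of
$\gamma\in\CC$ precisely when $\delta$ is isotopic to $\gamma$. Any two
of these discs are nested or disjoint. Hence $Y$ has two kinds of
spheres:
\begin{itemize}
\item for each small sphere $S$, the \emph{principal sphere} $S'$,
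  obtained from $S$ by collapsing each maximal disc $D_\delta$ to a
  point;
\item for each $\delta\in\DD\setminus\CC$, a sphere $W_\delta$, obtained
  from $\overline{D_\delta}$ by collapsing its boundary and each
  maximal disc $D_{\delta'}\subsetneq D_\delta$ to a point.
\end{itemize}
Choose homeomorphisms $\iota\colon S'\to S$ that are the identity
outside small neighbourhoods of the collapsed discs, and that send the
image in $S'$ of each special point back to that point. By Alexander's
trick, $\iota$ is unique up to isotopy rel the special points. Set
\[\varphi=f\circ\iota^{-1}\colon X\to X.\]
This map sends special points and critical points to special points,
and nodes to nodes.

\subsection{Widths}
Let $E\subset X$ consist of the nodes and the points of $A^\infty$. We
call its elements \emph{ends}; note that $\varphi(E)\subseteq E$. A
point $y\in f^{-1}(E)\subset Y$ is \emph{parallel} to $x\in E$ if small
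loops around $y$ and $x$ are isotopic in $S^2\setminus A$. For
instance, $\iota^{-1}(x)$ is parallel to $x$.

\begin{lem}\label{lem:widths}
  There are positive numbers $(w_x)_{x\in E}$, equal at the two nodes
  of each curve, and $\lambda_0>1$ such that
  \[w_{f(y)}\deg_yf\ge\lambda_0w_x\qquad\text{whenever $y$ is parallel to $x$.}\]
  In particular, every cycle of $\varphi$ in $E$ contains a critical
  point.
\end{lem}
\begin{proof}
  Consider the curves of $\CC$ together with a small loop around each
  point of $A^\infty$. Draw an arrow $\beta\to\beta'$ between two of
  them if $\beta$ is isotopic to a degree-one preimage of $\beta'$. A
  cycle of arrows would be a Levy cycle, or a cycle in $A^\infty$
  without critical points. So there is none, and we can choose widths
  in $(1,2)$ that increase strictly along arrows. Then
  $w_{f(y)}\deg_yf>w_x$, by this choice if $\deg_yf=1$ and trivially
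  otherwise. For the last claim, multiply the inequalities
  $w_{\varphi(x)}\deg_x\varphi>w_x$ around the cycle.
\end{proof}

\subsection{Rational small maps}
\begin{prop}\label{prop:rational}
  After an isotopy of $\iota$ rel the special points, there are complex
  structures on $X$ and $Y$ for which $f$ and $\iota$ are holomorphic.
  The return map of $\varphi$ to each periodic small sphere has degree
  at least $2$.
\end{prop}
\begin{proof}
  Let $S$ be a small sphere of period $p$, marked by its special
  points. If $\CC=\emptyset$, the return map is $f$. Otherwise $S$
  contains a node, hence a periodic node, which is critical for
  $\varphi^p$ by Lemma~\ref{lem:widths}. In both cases
  $\varphi^p\colon S\to S$ is non-invertible and non-torus.

  Let $L_0$ be Thurston's operator for $\varphi$ on the cycle of
  $S$. An essential curve in a small sphere is also essential in
  $S^2\setminus A$, and is not isotopic to a curve of $\CC$. Its
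  essential $\varphi$-preimages are isotopic to $f$-preimages of the
  same degree, so $L_0\le L$. Suppose that $v\ne0$ is an obstruction of
  $\varphi^p\colon S\to S$, so that $L_0^pv\ge v$, and put
  \[v'=v+L_0v+\dots+L_0^{p-1}v.\]
  The summands lie in different small spheres, so $m+v'$ is a weighted
  multicurve. Since $Lv'\ge L_0v'\ge v'$, it is an obstruction. Its
  support is larger than $\CC$, a contradiction.

  So Theorem~\ref{thm:thurston} applies to $\varphi^p\colon S\to S$.
  Take the resulting structure on one sphere in each cycle, and pull it
  back by $\varphi$ to all the others. This gives a structure on $X$
  isotopic to its pull-back under $\varphi$. Give $Y$ the structure
  pulled back by $f$. Then $\iota$ is isotopic to a conformal map.
\end{proof}

\section{Contracting bisets}\label{s:bisets}
Fix a base point $*\notin A$ and put $G=\pi_1(S^2\setminus A,*)$. The
biset $B(f)$ is the set of homotopy classes of paths in
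$S^2\setminus A$ from $*$ to a point of $f^{-1}(*)$. A loop acts on the
left by being prepended, and on the right by having its lift appended.

A \emph{bounded orbisphere structure} is a function
$\nu\colon S^2\to\{1,2,\dots,\infty\}$ that exceeds $1$ exactly on $A$,
is infinite exactly on $A^\infty$, and satisfies
\begin{equation}\label{eq:nu}
  \nu(x)\deg_xf\quad\text{divides}\quad\nu(f(x))\qquad\text{for all }x.
\end{equation}
An example, which we shall use in~\S\ref{s:exp}, is
\begin{equation}\label{eq:ournu}
  \nu(a)=4\operatorname{lcm}\{\deg_xf^n: n\ge0,\ f^n(x)=a\}\qquad(a\in A).
\end{equation}
Let $\overline G$ be the fundamental group of the orbifold $(S^2,\nu)$,
and let $\overline B=\overline G\otimes_GB(f)\otimes_G\overline G$. A
\emph{basis} of $\overline B$ is a choice of one path to each point of
$f^{-1}(*)$. For $g\in\overline G$ and a word $v$ of length $n$ in the
basis, there are a unique $g|_v\in\overline G$ and a unique word $v'$
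with $v\cdot g=g|_v\cdot v'$ in $\overline B^{\otimes n}$.

The biset $\overline B$ is \emph{contracting} if there is a finite set
$N\subseteq\overline G$ such that, for each $g$, we have $g|_v\in N$ for
all long enough $v$. This property is independent of the
basis~\cite[Proposition~2.11.6]{N}. It passes to tensor powers, and
depends only on $\nu$ and the combinatorial class of $f$. One calls
$B(f)$ \emph{orbisphere contracting} if it holds for some bounded $\nu$.

\section{Expanding maps}\label{s:exp}
We deduce Theorem~\ref{thm:main} from the following statement, in which
$\nu$ is given by~\eqref{eq:ournu}.

\begin{thm}\label{thm:model}
  Let $f$ be a Levy-free non-torus Thurston map. There are a smooth map
  $F$ equivalent to $f$, holomorphic near $A^\infty$, and a complete
  Riemannian metric $\tilde\mu$ of pinched negative curvature on the
  orbifold $(S^2\setminus A^\infty,\nu)$, such that
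  $F^*\tilde\mu>\tilde\mu$. Outside any neighbourhood of $A^\infty$, the
  expansion factor is bounded away from $1$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}}
The implications here are soft, and follow familiar lines; compare
\cite[\S4]{BD} and~\cite[Theorem~5.5.3]{N}. Condition~(4) depends only
on the combinatorial class.

\begin{proof}[Proof that \textup{(4)} implies the other assertions]
  Theorem~\ref{thm:model} and B\"ottcher's theorem give~(1), with the
  required curvature. Remove from $S^2$ small open discs around the
  points of $A^\infty$, whose union is mapped into itself by $F$, and
  call the remainder $\MM$. Lifts of paths in $\MM$ stay in $\MM$, and
  are shorter by a factor $\lambda>1$. We may assume the same of a
  slightly larger set $\MM_1$ of this kind.

  Cover $\MM$ by finitely many small metric discs in $\MM_1$, each
  meeting $A$ at most in its centre. A component of the
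  $F^n$-preimage of such a disc contains a single preimage of the
  centre, and is swept out by lifts of radii. Its diameter is thus
  $O(\lambda^{-n})$, which proves~(2).

  Choose the base point and a basis in $\MM$, with paths of length at
  most $\ell$. Every word is represented by a path of length at most
  $R=\ell\sum_{k\ge0}\lambda^{-k}$. If $g$ is represented by a loop of
  length $\ell_g$ in $\MM$ and $v$ has $n$ letters, then $g|_v$ is
  represented by a loop of length at most $2R+\lambda^{-n}\ell_g$. The
  group $\overline G$ acts properly on the complete universal cover of
  the orbifold, so only finitely many of its elements have length at
  most $2R+1$. This proves~(3).
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(4)$]
  Suppose that $f$ is B\"ottcher metrically expanding and has a Levy
  cycle. Let $\LL_0$ be the set of loops freely homotopic in
  $S^2\setminus A$ to a curve of the cycle, and let $\LL$ be its
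  closure in the uniform topology. Then $\LL$ is invariant under
  reparametrization and contains no constant loop. Every loop in
  $\LL_0$ has a lift in $\LL_0$. The same holds for $\LL$, because the
  lifts of an equicontinuous family under a branched covering are
  equicontinuous.

  Take a rectifiable loop in $\LL_0$, and a compact set
  $\MM\subseteq S^2\setminus A^\infty$ containing it with
  $f^{-1}(\MM)\subseteq\MM$. By the Arzel\`a--Ascoli theorem, there is a
  shortest loop of $\LL$ contained in $\MM$. Its lift is a shorter one,
  a contradiction.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(4)$]
  Let $f$ be topologically expanding, and measure diameters in the
  round metric. Choose $\eta>0$ such that essential curves have diameter
  greater than $\eta$, and every subset of $\MM$ of diameter at most
  $2\eta$ lies in some $\UU_i$. Choose $n$ such that the components of
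  all $f^{-n}(\UU_i)$ have diameter less than $\eta$. There is then an
  open set $V\supseteq\MM$ such that, for every continuum $K$,
  \[f^n(K)\subseteq V\ \text{ and }\ \operatorname{diam}f^n(K)\le2\eta
    \quad\Longrightarrow\quad\operatorname{diam}K\le\eta;\]
  otherwise a Hausdorff limit of counterexamples would contradict the
  choice of $n$.

  A Levy cycle gives essential curves $\gamma_0,\gamma_1,\dots$ such
  that $f$ maps $\gamma_{k+1}$ homeomorphically to $\gamma_k$. The
  compact set $S^2\setminus V$ is attracted uniformly to $A'$, so
  $\gamma_k\subseteq V$ for all large $k$. If such a $\gamma_k$ is a
  concatenation of $2^j$ arcs of diameter at most $\eta$, with $j\ge1$,
  then $\gamma_{k+n}$ is a concatenation of $2^{j-1}$ such arcs. So
  some $\gamma_k$ has diameter at most $\eta$, a contradiction.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(4)$]
  An essential curve represents an element $g$ of infinite order in
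  $\overline G$. Indeed, on each side of the curve $g$ is the product of
  the generators in a free product of at least two non-trivial cyclic
  groups, and $\overline G$ is the amalgam of the two sides. In
  particular $\overline G$ is infinite if $\#A\ge4$.

  If $f$ is invertible, then the maps $g\mapsto g|_v$ are automorphisms
  of $\overline G$, and $N$ cannot be finite. If $g$ represents a curve
  in a Levy cycle, then some lift of $g$ under some $f^n$ is a loop
  freely homotopic to $g$; double $n$ if needed to match
  orientations. Thus $b\cdot g=g\cdot b$ for some
  $b\in\overline B^{\otimes n}$. In a basis of $\overline B^{\otimes n}$
  containing $b$, we get $g^j|_{b\cdots b}=g^j$ for all $j$, and again
  $N$ cannot be finite.
\end{proof}

\subsection{Construction of the model}
It remains to prove Theorem~\ref{thm:model}. If $\#A=2$, then $f$ is
equivalent to $z^{\pm d}$. Writing $\log z=\xi+i\theta$, this map
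expands the complete hyperbolic metric
$(d\xi^2+\cosh^2\!\xi\,d\theta^2)^{1/2}$ by a factor at least $d$. From
now on $\#A\ge3$, and we use the objects of~\S\ref{s:multi}, with the
complex structures of Proposition~\ref{prop:rational}.

Here is the outline. We put on $X$ a metric with cylindrical ends that
is expanded by $\varphi$, and join the nodes by tubes of moduli
proportional to $m$. Pulling back by $f$ gives a second metric sphere.
We contract it onto the first, except that the tubes come out with
moduli proportional to $Lm$. Since $Lm\ge m$, it then suffices to
shorten them. The parameters $\epsilon$, $r$, $T$, $\kappa$ below are
chosen in this order.

\subsubsection{Coordinates}
By Lemma~\ref{lem:widths}, all cycles of $\varphi$ in $E$ are
superattracting. B\"ottcher's theorem and extraction of roots provide
holomorphic coordinates $z_x$ centred at the ends $x\in E$, and $z_y$
centred at the points $y\in f^{-1}(E)$, with
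\[|z_{f(y)}\circ f|=|z_y|^{\deg_yf},\qquad z_{\iota^{-1}(x)}=z_x\circ\iota.\]
Fix small discs $\Delta_x=\{|z_x|<r_0\}$ with disjoint closures, where
$r_0<1$. Put $\nu=\infty$ at the nodes.

Consider $\delta\in\DD\setminus\CC$, and let $p_\delta$ be the node of
$\delta$ in $W_\delta$. If $D_\delta$ contains a special point $x$, let
$q_\delta$ be the image of $x$ in $W_\delta$, and put
$\alpha_\delta=1/\nu(x)$. Otherwise let $q_\delta\in W_\delta$ be any
point that is not a node, and put $\alpha_\delta=1$. Thus
$\alpha_\delta=0$ exactly when $D_\delta$ contains an end $x$, and then
$p_\delta$ and $q_\delta$ are both parallel to $x$. Fix an
orientation-preserving diffeomorphism $\zeta_\delta\colon W_\delta\to\hC$
with
\[\zeta_\delta=1/z_{p_\delta}\text{ near }p_\delta,\qquad
  \zeta_\delta(q_\delta)=0,\qquad
  \zeta_\delta=z_{q_\delta}\text{ near $q_\delta$ if }\alpha_\delta=0.\]

\subsubsection{The metric on the small spheres}
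Each small sphere has at least three points of order $\nu\ge4$, so
$(X,\nu)$ carries a hyperbolic orbifold metric $\rho$, with cusps at
$E$. By~\eqref{eq:nu}, $f^*\rho$ is the hyperbolic metric on $Y$ for the
integer or infinite orders $\nu(f(y))/\deg_yf$. On a principal sphere
these are multiples of $\nu(\iota(y))$. By the Schwarz lemma, each
small sphere $S$ is therefore of one of two types:
\begin{itemize}
\item \emph{isometric}: $\varphi^*\rho=\rho$ on $S$;
\item \emph{strict}: $\varphi^*\rho/\rho$ is bounded below by a constant
  greater than $1$ outside each neighbourhood of $E$.
\end{itemize}
No cycle consists only of isometric spheres, since a return map of
degree at least $2$ cannot preserve a finite area form.

Let $\omega$ be the flat metric $w_x|dz_x/z_x|$ on each $\Delta_x$, and
$0$ elsewhere. Note that $\rho/\omega\to0$ at $E$. Near a point $y$
parallel to $x$, Lemma~\ref{lem:widths} says
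\begin{equation}\label{eq:omega}
  f^*\omega\ge\lambda_0w_x|dz_y/z_y|.
\end{equation}

Fix a smooth even convex function $\psi$ with $\psi(\xi)=|\xi|$ for
$|\xi|\ge\log2$, and set
\[a\vee b=\sqrt{ab}\,\exp\bigl(\tfrac12\psi(\log(a/b))\bigr),\qquad a\vee0=a.\]
This operation is homogeneous of degree one and non-decreasing in both
variables. It is at least $\max(a,b)$, with equality when one argument
is at least twice the other. Its logarithm is a convex non-decreasing
function of $(\log a,\log b)$, so it preserves log-subharmonicity, that
is, non-positive curvature of conformal metrics. Define
\begin{equation}\label{eq:mu}
  \mu=c\rho\vee\epsilon\omega,
\end{equation}
where $\epsilon>0$ is small and $c\colon X\to[1,2]$ is constant on each
small sphere. Then $\mu=\epsilon\omega$ near $E$, and $\mu=c\rho$ outside
the set $\{\rho<2\epsilon\omega\}$, which shrinks to $E$ as
$\epsilon\to0$. So $\mu$ is a smooth orbifold metric on $X\setminus E$ of
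curvature $K\le0$, with $K=-c^{-2}$ outside the discs $\Delta_x$.

\begin{lem}\label{lem:metric}
  For suitable $\epsilon$, $c$ and $\lambda>1$:
  \begin{enumerate}
  \item[(a)] $f^*\mu\ge\lambda\,\iota^*\mu$ on the principal spheres;
  \item[(b)] $f^*\mu\ge\lambda\,\epsilon w_x|d\zeta_\delta/\zeta_\delta|$
    on $W_\delta$, whenever $D_\delta$ contains an end $x$.
  \end{enumerate}
\end{lem}
\begin{proof}
  On fixed neighbourhoods of $p_\delta$ and $q_\delta$, (b) follows from
  $f^*\mu\ge\epsilon f^*\omega$ and~\eqref{eq:omega}, for any
  $\lambda\le\lambda_0$. On the rest of $W_\delta$, the ratio of
  $|d\zeta_\delta/\zeta_\delta|$ to $f^*\rho$ is bounded. Since
  $f^*\mu\ge f^*\rho$, (b) holds there once $\epsilon$ is small. Fix
  such an $\epsilon$, small enough also that
  $\varphi^*\omega\ge\lambda_0\omega$ on $\{\rho<2\epsilon\omega\}$.

  We prove~(a) in the form $\varphi^*\mu\ge\lambda\mu$. On the
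  neighbourhood $U=\{4\rho<\epsilon\omega\}$ of $E$ we have
  $\mu=\epsilon\omega$, so $\varphi^*\mu\ge\lambda_0\mu$. Outside $U$, we
  have $\varphi^*\rho\ge\lambda_1\rho$ on the strict spheres, for some
  $\lambda_1\in(1,2)$. As there is no cycle of isometric spheres, we
  can choose $c$ with values in $(1,\lambda_1)$ such that
  $c(\varphi(S))>c(S)$ for every isometric $S$. Then
  $\varphi^*(c\rho)\ge\lambda\,c\rho$ everywhere outside $U$, for some
  $\lambda\in(1,\lambda_0]$. This gives~(a) where $\mu=c\rho$. At the
  remaining points both terms of~\eqref{eq:mu} are expanded by
  $\lambda$, and hence so is $\mu$.
\end{proof}

\subsubsection{Plumbing}
Fix $r<r_0$ so small that $\mu=\epsilon\omega$ on the closed discs
$\{|z_x|\le r\}$, and that the formulas for $\iota$ and $\zeta_\delta$
in coordinates hold on the closed discs $\{|z_y|\le r\}$. We also
require that the latter be disjoint and contain, apart from their
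centres, no point $q_\delta$ and no $\iota$-preimage of a special point.

To \emph{plumb} two nodes $x,\bar x$ with a complex parameter $t$, where
$0<|t|<r^2$, delete $\{|z|\le|t|/r\}$ at both nodes and identify the
annuli $\{|t|/r<|z|<r\}$ by $z_xz_{\bar x}=t$. The resulting annulus is
a \emph{tube}. Plumbing the nodes of every $\gamma\in\CC$ with a
parameter $t_\gamma$ gives a Riemann sphere $X(t)$. It inherits the
metric $\mu$, since $w_x=w_{\bar x}$. Likewise we obtain spheres $Y(s)$
with metric $f^*\mu$, for parameters $s=(s_\delta)_{\delta\in\DD}$.

For large $T$, take $t_\gamma=e^{-Tm_\gamma}$. Identify $X(t)$ with $S^2$
by the identity outside the tubes, and by homeomorphisms depending
continuously on $T$ inside them. Pull back the complex structure and the
metric by $f\colon S^2\to S^2=X(t)$. Consider the annulus around
$\delta\in\DD$ that covers a tube. The coordinates $z_y,z_{\bar y}$ at
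the nodes of $\delta$ extend to it as roots, and the $d_\delta$-th power
of $z_yz_{\bar y}$ is $t_{f(\delta)}$ times a fixed unimodular
constant. So the pulled-back sphere is $Y(s)$, where
\begin{equation}\label{eq:s}
  |s_\delta|=e^{-Tm_{f(\delta)}/d_\delta},\qquad\arg s_\delta\text{ is independent of }T.
\end{equation}
For $\gamma\in\CC$, let $t'_\gamma$ be the product of the $s_\delta$ over
all $\delta\in\DD$ isotopic to $\gamma$. Then
\begin{equation}\label{eq:t'}
  |t'_\gamma|=e^{-T(Lm)_\gamma}\le t_\gamma.
\end{equation}

\subsubsection{The contraction}
\begin{prop}\label{prop:h}
  For large $T$ there is a diffeomorphism $h\colon Y(s)\to X(t')$,
  depending continuously on $T$, with $f^*\mu\ge\lambda\,h^*\mu$. It
  fixes $A$, and agrees with $\iota$ on the principal spheres outside
  the discs $\{|z_y|<r\}$ at their nodes. Near each $a\in A^\infty$ it
  reads $z\mapsto\sigma_az$ in the chosen coordinates, with
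  $|\sigma_a|\le1$.
\end{prop}
\begin{proof}
  Start with the diffeomorphism $h=\iota$ from the principal spheres to
  $X$, which satisfies the inequality by Lemma~\ref{lem:metric}(a). We
  plumb in the spheres $W_\delta$ one at a time, larger discs $D_\delta$
  first, keeping at each stage a diffeomorphism $h$ onto $X$.

  Consider one step, and drop the index $\delta$ from
  $p,q,\alpha,\zeta,s$. Let $\bar p$ be the other node of $\delta$, which
  is already in the domain of $h$. Write $h=h_0(z_{\bar p})$ on the disc
  $\{|z_{\bar p}|<r\}$. Plumbing replaces this disc by
  $W_\delta\setminus\{|z_p|\le|s|/r\}$. The function $s\zeta$ maps the
  latter set diffeomorphically to $\{|z|<r\}$, and equals
  $s/z_p=z_{\bar p}$ on the tube. So we may define the new map on it by
  \[h=h_0(s\zeta).\]
  On the tube, neither $h$ nor the metric has changed. We only have to
  check the inequality on the fixed compact set
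  $Q=\{|\zeta|\le1/r\}\subset W_\delta$.

  We claim that, with a constant $C$ independent of $T$,
  \begin{equation}\label{eq:ind}
    h_0^*\mu\le C|z|^{\alpha-1}|dz|,\qquad\text{and}\qquad
    z_x\circ h_0=\sigma z\ \text{ if $D_\delta$ contains an end $x$},
  \end{equation}
  where $\sigma$ is the product of the $s_{\delta'}$ with
  $D_{\delta'}\supsetneq D_\delta$. This is clear if $\bar p$ lies in a
  principal sphere. Moreover, \eqref{eq:ind} gives on $Q$
  \begin{equation}\label{eq:new}
    h^*\mu\le C|s|^\alpha|\zeta|^{\alpha-1}|d\zeta|,\qquad\text{and}\qquad
    z_x\circ h=\sigma s\zeta\ \text{ if $D_\delta$ contains an end $x$}.
  \end{equation}
  A maximal disc $D_{\delta'}\subsetneq D_\delta$ either contains a
  special point, and then collapses to $q$ and has
  $\alpha_{\delta'}=\alpha$; or it collapses to a point other than $q$
  and has $\alpha_{\delta'}=1$. In both cases~\eqref{eq:new}
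  implies~\eqref{eq:ind} for $\delta'$, so the claim follows by
  induction.

  If $\alpha=0$, then $h^*\mu=\epsilon w_x|d\zeta/\zeta|$ on $Q$, and
  Lemma~\ref{lem:metric}(b) is the required inequality. If $\alpha>0$,
  note that $f^*\rho$ has order at least $1/\alpha$ at $q$,
  by~\eqref{eq:nu} or because $q$ is a node, and order at least $1$
  elsewhere. Thus $|\zeta|^{\alpha-1}|d\zeta|\le C'f^*\rho\le C'f^*\mu$ on
  $Q$. As $s\to0$ when $T\to\infty$, the inequality follows
  from~\eqref{eq:new}.

  After all these steps, $h$ sends each point of $A$, and each node of a
  curve in $\CC$, to the corresponding point of $X$. At an end $x$ it
  reads $z\mapsto\sigma_xz$, with
  $\sigma_x=\prod_{D_\delta\ni x}s_\delta$. For the nodes $x,\bar x$ of
  $\gamma\in\CC$ we have $\sigma_x\sigma_{\bar x}s_\gamma=t'_\gamma$. So
  $h$ turns the last plumbing relations $z_yz_{\bar y}=s_\gamma$ into
  $z_xz_{\bar x}=t'_\gamma$, and descends to a diffeomorphism
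  $Y(s)\to X(t')$.
\end{proof}

\subsubsection{Shortening and twisting}
Up to the common factor $\epsilon w_x$, the tubes of $\gamma$ in $X(t')$
and in $X(t)$ are flat cylinders of circumference $2\pi$ and of lengths
$\ell'$ and $\ell$. By~\eqref{eq:t'} we have $\ell'\ge\ell$, and both grow
linearly in $T$. Map the first to the second by
\[(\xi,\theta)\longmapsto\bigl(\chi(\xi),\,\theta+b_\gamma\beta(\xi/\ell')\bigr).\]
Here $\chi\colon[0,\ell']\to[0,\ell]$ is a diffeomorphism, continuous in
$T$, with $0<\chi'\le1$ and with $\chi'=1$ near both endpoints. The fixed
smooth function $\beta$ equals $0$ near $0$ and $1$ near $1$. These maps
extend by the identity to a diffeomorphism $k\colon X(t')\to X(t)$
provided each $b_\gamma$ lies in a certain class modulo $2\pi$. This
class is determined by $\arg t'_\gamma$, so by~\eqref{eq:s} it does not
depend on $T$. For fixed $(b_\gamma)$, the map $k$ is
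$(1+O(1/T))$-Lipschitz.

View $H=k\circ h\colon Y(s)\to X(t)$ as a homeomorphism of $(S^2,A)$. It
preserves each curve of $\CC$ up to isotopy. On each small sphere it
agrees with $\iota$ outside disjoint discs that contain at most one
special point each, and $\iota$ was obtained by an isotopy from a map
equal to the identity outside such discs. By Alexander's trick, $H$
induces the trivial mapping class on every small sphere. It is therefore
isotopic to a product of Dehn twists about curves of
$\CC$~\cite[Proposition~3.20]{FM}.

Adding $2\pi$ to $b_\gamma$ changes $H$ by one Dehn twist about $\gamma$.
So we may choose $(b_\gamma)$ to make $H$ isotopic to the identity for
one value of $T$, and then by continuity for all larger ones. Now fix
$T$ large, and set
\[F=f\circ H^{-1}\colon X(t)\to X(t).\]
This map is smooth, isotopic to $f$, and holomorphic near $A^\infty$. By
Proposition~\ref{prop:h}, it satisfies $F^*\mu\ge\lambda'\mu$ for some
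$\lambda'>1$.

\subsubsection{Negative curvature}
The discs $\Delta_x\setminus\{x\}$ give rise to a subset $Z\subset X(t)$,
made of an annulus around each curve of $\CC$ and a punctured disc around
each point of $A^\infty$. On each component of $Z$ choose one coordinate
$z_x$, which extends to the whole component, and put
$u=-w_x\log|z_x|$. Extend $u$ to a smooth function $u\ge0$ on
$S^2\setminus A^\infty$ that vanishes near the cone points. For small
$\kappa\in(0,1]$, set
\[\tilde\mu=\frac\mu{1+\kappa u}.\]
This metric is complete. With derivatives taken in the metric $\mu$, its
curvature is
\[\tilde K=(1+\kappa u)^2K+\kappa(1+\kappa u)\Delta u-\kappa^2|\nabla u|^2.\]
On $Z$ we have $K\le0$, $\Delta u=0$ and $\nabla u\ne0$, so
$\tilde K<0$. The complement of $Z$ in $S^2\setminus A^\infty$ is compact
and has $K\le-1/4$, so there too $\tilde K<0$ if $\kappa$ is small. Near
$A^\infty$ we have $\tilde K=-\kappa^2/\epsilon^2$, so the ends are
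cusps of constant curvature. Near the cone points $\tilde K=-c^{-2}$.
Hence $\tilde K$ lies between two negative constants.

Finally, let $\Lambda\ge\lambda'$ be the pointwise least expansion factor
of $F$ for $\mu$. The corresponding factor for $\tilde\mu$ is
\[\tilde\Lambda=\Lambda\,\frac{1+\kappa u}{1+\kappa\,u\circ F}.\]
There are three regions to consider.
\begin{itemize}
\item Near $a\in A^\infty$, with $d=\deg_aF$, we have
  $|z_{F(a)}\circ F|=|z_a/\sigma_a|^d\ge|z_a|^d$ and
  $\Lambda=d\,w_{F(a)}/w_a$. So $u\circ F\le\Lambda u$, and
  $\tilde\Lambda\ge(\Lambda+\kappa\Lambda u)/(1+\kappa\Lambda u)>1$.
\item Near a point of $F^{-1}(A^\infty)\setminus A^\infty$, the metric
  $\mu$ has finite order while $F^*\mu$ is cylindrical. In a local
  coordinate $z$ centred there, $\Lambda$ grows at least like a positive
  power of $1/|z|$, whereas $u\circ F=O(\log(1/|z|))$. So
  $\tilde\Lambda\ge2$ on a neighbourhood independent of $\kappa$.
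\item Outside these neighbourhoods $u\circ F$ is bounded, so
  $\tilde\Lambda$ is bounded below by a constant greater than $1$ if
  $\kappa$ is small.
\end{itemize}
Thus $F$ expands $\tilde\mu$, uniformly outside every neighbourhood of
$A^\infty$. This proves Theorem~\ref{thm:model}, and with it
Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}
\bibitem{BD} L.~Bartholdi and D.~Dudko, \emph{Algorithmic aspects of
    branched coverings IV/V. Expanding maps}, Trans. Amer. Math. Soc.
  \textbf{370} (2018), 7679--7714; arXiv:1610.02434.
\bibitem{BT} Bian Yao Kai and Shen Yang Tan, \emph{Conformal dimension
    and one-step energies of inverse branches for expanding Thurston
    maps}, preprint, arXiv:2612.43275.
\bibitem{BCT} X.~Buff, G.~Cui and Tan Lei, \emph{Teichm\"uller spaces and
    holomorphic dynamics}, Handbook of Teichm\"uller theory, Vol.~IV,
  Eur. Math. Soc., 2014, 717--756.
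\bibitem{CT} G.~Cui and Tan Lei, \emph{A characterization of hyperbolic
    rational maps}, Invent. Math. \textbf{183} (2011), 451--516.
\bibitem{De} J.-P.~Demailly, \emph{Complex analytic and differential
    geometry}, online book, 2012.
\bibitem{DH} A.~Douady and J.~H.~Hubbard, \emph{A proof of Thurston's
    topological characterization of rational functions}, Acta Math.
  \textbf{171} (1993), 263--297.
\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class
    groups}, Princeton University Press, 2012.
\bibitem{HP} P.~Ha\"\i ssinsky and K.~M.~Pilgrim, \emph{An algebraic
    characterization of expanding Thurston maps}, J. Mod. Dyn.
  \textbf{6} (2012), 451--476.
\bibitem{Mi} J.~Milnor, \emph{Dynamics in one complex variable}, third
  edition, Princeton University Press, 2006.
\bibitem{N} V.~Nekrashevych, \emph{Self-similar groups}, Math. Surveys
  Monogr. \textbf{117}, Amer. Math. Soc., 2005.
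\bibitem{P1} K.~M.~Pilgrim, \emph{Canonical Thurston obstructions}, Adv.
  Math. \textbf{158} (2001), 154--168.
\bibitem{P2} K.~M.~Pilgrim, \emph{Combinations of complex dynamical
    systems}, Lecture Notes in Math. \textbf{1827}, Springer, 2003.
\bibitem{S1} N.~Selinger, \emph{Thurston's pullback map on the augmented
    Teichm\"uller space and applications}, Invent. Math. \textbf{189}
  (2012), 111--142.
\bibitem{S2} N.~Selinger, \emph{Topological characterization of canonical
    Thurston obstructions}, J. Mod. Dyn. \textbf{7} (2013), 99--117;
  arXiv:1202.1556.
\bibitem{W} X.~Wang, \emph{A decomposition theorem for Herman maps},
  arXiv:1203.5563.
\end{thebibliography}
\end{document}
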